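\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Large primitive groups satisfy the EKR property.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A set of permutations is intersecting if any two of its elements agree at some point. A transitive group satisfies the EKR property if none of its intersecting subsets is larger than a point stabilizer. This holds for all $2$-transitive groups, but not for all primitive groups. We prove that it holds for every primitive group of degree $n$ and order at least $\exp(C(\log n)^{4/3})$, where $C$ is an absolute constant. This is best possible up to the value of $C$: with a smaller constant, an intersecting set can be $n^{1/2-\varepsilon}$ times as large as a point stabilizer. The exponent $4/3$ comes from classical groups of dimension $d$ acting on nondegenerate subspaces, where we find a threshold at subspaces of dimension about $\sqrt d$.
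\end{abstract}
\maketitle

\section{Introduction}
The Erd\H{o}s--Ko--Rado (EKR) theorem \cite{EKR} says that, for $m>2k$, the largest families of pairwise meeting $k$-subsets of an $m$-set are those consisting of all the sets through one point.

We study its counterpart for permutation groups. Let a finite group $G$ act transitively on a set $\Omega$ of size $n$. A \emph{derangement} is an element with no fixed point, and $S\subseteq G$ is \emph{intersecting} if no $\tau^{-1}\sigma$ with $\sigma,\tau\in S$ is a derangement. Cosets of point stabilizers are intersecting. The \emph{intersection density} $\rho(G)$ is the maximum of $n|S|/|G|$ over intersecting sets $S$. The group satisfies the \emph{EKR property} if $\rho(G)=1$, and the \emph{strict-EKR property} if these cosets are its only intersecting sets of maximum size. The main question in the area is which groups have these properties.

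For highly transitive groups much is known. The symmetric group was treated in \cite{DF,CK}. Meagher, Spiga and Tiep \cite{MST} proved the EKR property for all $2$-transitive groups. Pantangi \cite{P} completed the proof of the strict-EKR property for all $3$-transitive groups, which was conjectured in \cite{MS}.

The next class to consider is that of primitive groups, and here the EKR property can fail badly. For example, $\mathrm{PSL}_2(2^f)$ acting on pairs of points has density of order $\sqrt n$. Li, Pantangi, Song and Xie \cite{LPSX} conjecture that $\rho(G)=O(\sqrt n)$ for all quasiprimitive groups, and Huang, Li and Xie \cite{HLX} study large intersecting subgroups. On the positive side, Ellis \cite{E} proved the EKR property for $\Sym(m)$ on $k$-subsets, and Ernst and Schmidt \cite{ES} proved it for $\GL_m(q)$ on $k$-subspaces, in both cases for $m$ large in terms of $k$. We show that the order of a primitive group is by itself enough to force the EKR property.

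\begin{theorem}\label{main}
There is an absolute constant $C$ such that every primitive permutation group of degree $n$ and order at least $\exp(C(\log n)^{4/3})$ satisfies the EKR property.
\end{theorem}

The proof uses the classification of finite simple groups. The case that determines the exponent is that of nondegenerate subspaces in the following theorem.

\begin{theorem}\label{classical}
There is an absolute constant $c>0$ with the following property. Let $G$ be a finite simple symplectic, unitary or orthogonal group whose natural module has dimension $d$. If $1\le w^2\le cd$, then $G$ satisfies the strict-EKR property on each of its orbits of nondegenerate or totally singular $w$-subspaces.
\end{theorem}

The bound on $w$ has the right order.

\begin{theorem}\label{example}
Let $q$ be odd, let $s=\lceil\sqrt d\,\rceil$, and let $w$ be even with $6s\le w\le d/7$. The primitive action of $\PSp_d(q)$ on nondegenerate $w$-subspaces has intersection density at least $q^{d(w/2-2s)-w^2}>1$.
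\end{theorem}

\begin{cor}\label{sharp}
For every $\varepsilon>0$ there are $c_\varepsilon>0$ and primitive simple groups $G$ of arbitrarily large degree $n$ with $|G|\ge\exp(c_\varepsilon(\log n)^{4/3})$ and $\rho(G)\ge n^{1/2-\varepsilon}$.
\end{cor}

So Theorem~\ref{main} is sharp up to the value of $C$. At the same scale, the density moves from $1$ to nearly the largest value that the conjecture of \cite{LPSX} allows.

To prove Theorem~\ref{classical}, we cut an intersecting set into pseudorandom pieces. This follows the spread approximation method of Kupavskii and Zakharov \cite{KZ} and the use of global sets in \cite{ElKL,KLMS}. The new ingredient is Lemma~\ref{mixing}. It says that the quotients of two such pieces meet every conjugacy class with small eigenspaces that is consistent with the values prescribed on the pieces. We apply it to classes with about $w$ Jordan blocks of length about $w$. There is room for these when $w^2$ is small compared with $d$, and Theorem~\ref{example} exploits the lack of room when it is large.

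Background is collected in \S\ref{background}. We prove Theorem~\ref{classical} in \S\ref{sec:classical}, assuming Lemma~\ref{mixing}. Theorem~\ref{main} is proved in \S\ref{sec:main}, and Theorem~\ref{example} in \S\ref{sec:example}. Lemma~\ref{mixing} is proved in \S\ref{sec:mixing}.

\section{Notation and Background.}\label{background}

\subsection{Classical groups.}\label{groups}
In \S\ref{sec:classical} and \S\ref{sec:mixing}, $G$ is one of
\[\SL_d(q),\qquad \mathrm{SU}_d(\sqrt q),\qquad \Sp_d(q)\ (q\text{ odd}),\qquad \Omega^\epsilon_d(q)\ (d\text{ even if $q$ is even}).\]
In the last three cases $V=\F_q^d$ is the natural module. In the linear case $V=U\oplus U^*$, where $U=\F_q^d$, with the quadratic form $(u,\xi)\mapsto\xi(u)$. In that case all subspaces, spans and isometries are understood to be graded; thus a subspace is $W_1\oplus W_2$ with $W_1\le U$ and $W_2\le U^*$. Passing to the simple quotient of $G$ does not affect either EKR property.

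A \emph{formed space} is a space with a possibly degenerate form of the same kind as $V$. It is \emph{nonsingular} if its radical contains no nonzero singular vector. This is the same as nondegenerate, except for quadratic spaces of odd dimension in characteristic $2$. A formed space of dimension $t$ lies in a nondegenerate one of dimension $t+\dim(\text{radical})$, and in a hyperbolic one of dimension $2t$.

Write $G_D$ and $\Stab(D)$ for the pointwise and setwise stabilizers of $D\le V$. By Witt's lemma, a formed space of dimension $t\le d/10$ embeds in $V$, and $G$ is transitive on its embeddings. Counting embeddings one vector at a time gives
\begin{equation}\label{index}
q^{td-2t^2}\le |G:G_D|\le q^{td}\qquad(t=\dim D\le d/10).
\end{equation}

We fix $w\ge1$ with $w^2\le cd$. All constants implied by $O(\cdot)$ are absolute and independent of $c$, and $c$ is chosen small in terms of them. In particular $d$ is large, and each factor $q^{O(w^2)}$ is at most $q^{d/100}$. We consider the following actions of $G$. Each has degree at most $q^{wd}$.
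\begin{itemize}
\item[(N)] $\Omega$ is an isometry class of nonsingular $w$-subspaces. In the linear case, this is the action on decompositions of $U$ into subspaces of dimensions $w/2$ and $d-w/2$.
\item[(P)] $G$ is not linear, and $\Omega$ consists of the totally singular $w$-subspaces.
\item[(Q)] $G$ is orthogonal, $q$ is even, $w\ge2$, and $\Omega$ consists of the $w$-subspaces that are totally isotropic but not totally singular.
\item[(L)] $G$ is linear, and $\Omega$ consists of the $k$-subspaces of $U$, where $k=w$.
\item[(F)] $G$ is linear, and $\Omega$ consists of the flags in $U$ of type $(k,d-k)$, where $2k=w$.
\end{itemize}

\subsection{The ratio bound.}
For a unitary representation $\Phi$ and a subset $A$ of a finite group $H$, let $\Phi(A)$ be the average of $\Phi$ over $A$. We use the Hilbert--Schmidt norm unless stated otherwise. If $\Phi_\chi$ affords the irreducible character $\chi$, then
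\begin{equation}\label{parseval}
\sum_\chi\chi(1)\|\Phi_\chi(A)\|^2=|H|/|A|.
\end{equation}

\begin{lemma}[Delsarte--Hoffman]\label{ratio}
Let $H$ be transitive of degree $n$, and let $\nu$ be a conjugation invariant probability measure on its derangements. If $\operatorname{Re}\E_\nu\chi\ge-\chi(1)/(n-1)$ for all irreducible $\chi$, then $H$ satisfies the EKR property.
\end{lemma}
\begin{proof}
If $S$ is intersecting, then $\sum_\chi(\operatorname{Re}\E_\nu\chi)\|\Phi_\chi(S)\|^2=0$. Separating the trivial character and using \eqref{parseval} gives $0\ge1-(|H|/|S|-1)/(n-1)$.
\end{proof}

\subsection{Characters of small degree.}
Let $G$ be as in \S\ref{groups}, and let $\pi$ be its permutation character on $V$. The \emph{level} of an irreducible character $\chi$ is the least $j$ such that $\chi$ occurs in a product of $j$ reducible Weil characters. There are at most two of these Weil characters, and each has squared modulus $\pi$ or $\pi^2$. Guralnick, Larsen and Tiep show that $\chi(1)\ge q^{c_0jd}$ for an absolute constant $c_0>0$ when $d$ is large; see \cite[\S1]{GLT1} and \cite[Theorem~1.5 and Lemma~3.4]{GLT2}.

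Call $\chi$ \emph{small} if $\chi(1)\le q^{200wd}$. It follows that there is $J=O(w)$ such that
\begin{equation}\label{contained}
\chi\bar\chi\text{ is contained in }\pi^J\text{ for every small }\chi.
\end{equation}
By Witt's lemma, $G_D$ has $q^{O(w^2)}$ orbits on $V^J$ when $\dim D=O(w)$. Hence
\begin{equation}\label{few}
\langle\chi,\chi\rangle_{G_D}\le q^{O(w^2)}\quad\text{for small }\chi.
\end{equation}
The same orbit count bounds the norm of each product of Weil characters above, so there are at most $q^{O(w^2)}$ small characters.

\subsection{A level inequality.}
The additive characters of a space of matrices over $\F_q$ are indexed by matrices, so each has a rank. A \emph{restriction of order $i$} prescribes $Zv$ for $v$ in one subspace and $\xi Z$ for $\xi$ in another, the two dimensions adding up to $i$.

\begin{theorem}[Evra--Kindler--Lifshitz {\cite[Theorem~1.14]{EvKL}}]\label{level}
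Let $f$ be a $\{0,1\}$-valued function on all matrices of a given size over $\F_q$, with mean at most $\epsilon$ on every restriction of order $i$. If $\ell$ is a power of $2$, then
\[\sum_{\operatorname{rank}Y=i}|\hat f(Y)|^2\le q^{460i^2\ell}\,\E[f]\,\epsilon^{1-2/\ell}.\]
\end{theorem}

\section{Proof of Theorem~\ref{classical}.}\label{sec:classical}
An element $h\in G$ is \emph{tame} if each of its eigenspaces on $V\otimes\overline{\F}_q$ has dimension at most $6w$. Then $|C_G(h)|\le q^{6wd}$.

A subset $A$ of a left coset of $G_D$ is \emph{spread over $D$} if the following hold:
\begin{itemize}
\item $\dim D\le125w$ and $|A|\ge q^{-130wd}|G|$;
\item whenever $D'\ge D$ and $i=\dim(D'/D)\le d/200$, each left coset of $G_{D'}$ contains at most $q^{-0.9di}|A|$ elements of $A$.
\end{itemize}
By \eqref{index}, if $\dim D\le125w$, then any subset of relative density at least $q^{-O(w^2)}$ in a coset of $G_D$ is spread over $D$. We assume the next lemma for now.

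\begin{lemma}\label{mixing}
Let $A_1\subseteq\sigma_1G_{D_1}$ and $A_2\subseteq\sigma_2G_{D_2}$ be spread over $D_1$ and $D_2$. Put $g=\sigma_2^{-1}\sigma_1$, and let $W$ be the largest $g$-invariant subspace of $D_1\cap D_2$. If $h\in gG_W$ is tame, then $\tau^{-1}\sigma$ is conjugate to $h$ for a proportion at least $\frac12q^{-6wd}$ of the pairs $(\sigma,\tau)\in A_1\times A_2$.
\end{lemma}

If $x$ is an isometry of a subspace $W$, call $(W,x)$ \emph{avoidable} if $x$ extends to a tame derangement in $G$. When $A_1$ and $A_2$ lie in one intersecting set, Lemma~\ref{mixing} shows that $(W,g|_W)$ is not avoidable.

\begin{lemma}\label{avoid}
\begin{enumerate}
\item If $\dim W<w$, then $(W,x)$ is avoidable.
\item In cases \emph{(N)}, \emph{(P)} and \emph{(Q)}, if $\dim W=w$ and $W\notin\Omega$, then $(W,1)$ is avoidable.
\item In cases \emph{(L)} and \emph{(F)}, suppose that $\dim W=w$ and $(W,x)$ is not avoidable. Then $W=W_1\oplus W_2$ is totally singular, and the characteristic polynomial of $x$ on $W_1\oplus W_2^*$ has a divisor of degree $k$.
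\end{enumerate}
\end{lemma}
\begin{proof}
We shall construct a nondegenerate formed space $Z\ge W$ of dimension $O(w^2)$, and an isometry $h_0$ of $Z$ that extends $x$ and has eigenspaces of dimension at most $4w$. In the orthogonal case we also arrange that $\dim Z\equiv d\pmod2$ and that $h_0$ is a product of an even number of reflections, meaning determinant $1$ for odd $q$ and Dickson invariant $0$ for even $q$.

Embed $Z$ in $V$, extending the inclusion of $W$. Split $Z^\perp$ into one or two large orthogonal summands that admit irreducible isometries. In the unitary case these have odd dimension, and in the orthogonal case they have minus type. In the linear case we take one summand, and irreducibility refers to $U\cap Z^\perp$. The corresponding cyclic tori take all possible determinants, or spinor norms, on irreducible elements, because their reducible elements lie in proper subfields. So we can choose an isometry $y$ of $Z^\perp$, irreducible on each summand, with $h=h_0\oplus y\in G$. This $h$ is tame, and all its invariant subspaces of dimension at most $w$ lie in $Z$. In cases (N), (P) and (Q), it therefore suffices that $Z$ have no $h_0$-invariant subspace isometric to a member of $\Omega$.

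\emph{Case} (N). Let $\overline W$ be the quotient of $W$ by the singular vectors in its radical. If $\overline W$ is nondegenerate, put $Z_0=\overline W$. Otherwise $\dim\overline W<w$, and we let $Z_0\ge\overline W$ be nondegenerate of dimension one greater; both orthogonal types are available. In either case we can ensure that $Z_0$ contains no copy of a member of $\Omega$. Extend the action of $x$ from $\overline W$ to $Z_0$.

As an $\F_q[t]$-module, $W=\bigoplus_i\F_q[t]/(f_i^{e_i})$ with each $f_i$ irreducible. Put $l_i=\lfloor w/\deg f_i\rfloor$ and $N=\bigoplus_i\F_q[t]/(f_i^{2l_i})$. Let $N_0\le N$ be the sum of the submodules generated by the $f_i^{l_i}$, and choose a module embedding $\iota\colon W\to N_0$. Let $Z_1=N\oplus N^*$ be hyperbolic, with the induced isometry. Each invariant subspace of $Z_1$ of dimension at most $w$ lies in the sum of $N_0$ and its annihilator in $N^*$, which is totally singular.

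In the orthogonal case we correct the two parities with a further summand $Z_2$. For odd $q$, use at most one of each of $u$ and $-u$, where $u$ is a unipotent Jordan block of size $2w+1$. For even $q$, use at most one unipotent Jordan block of size $2w+2$; it has Dickson invariant $1$. Again the invariant subspaces of dimension at most $w$ lie in one totally singular subspace.

Put $Z=Z_0\perp Z_1\perp Z_2$. The map $v\mapsto(\bar v,\iota v,0)$ embeds $W$ isometrically and equivariantly. On an invariant $w$-subspace of $Z$, projection to $Z_0$ preserves the form. If that subspace is nonsingular, it therefore embeds in $Z_0$, so it is not a copy of a member of $\Omega$.

\emph{Case} (P). We make the Witt index of $Z$ less than $w$. Consider $Z'\perp Z''$, where $Z'$ is hyperbolic of dimension $2w-2$ and $Z''$ is anisotropic. In the orthogonal case, take $\dim Z''\in\{1,2\}$ of the parity of $d$. If $\dim W<w$, place $W$ in $Z'$, and use a reflection of $Z''$ if necessary.

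Now let $\dim W=w$ and $x=1$, and take $h_0=1$. If $W=\langle z\rangle\perp W'$ with $z$ nonsingular, place $z$ in $Z''$ and $W'$ in $Z'$. Otherwise the bilinear form is alternating and nonzero on $W$. Then $W$ lies in a nondegenerate space $Z$ of dimension $2w-2$.

\emph{Case} (Q). If $W$ is totally singular, use the construction for (N) with $Z_0=0$. All invariant $w$-subspaces are then totally singular. Otherwise $W$ lies in a nondegenerate space $Z$ of dimension $2w-2$, which has no totally isotropic $w$-subspace. If $x=1$, take $h_0=1$. If $\dim W<w$, then $W^\perp\cap Z$ is not totally singular, since otherwise it would have dimension $w-1$ and equal $W$. So a reflection fixing $W$ pointwise corrects the Dickson invariant.

\emph{Cases} (L) \emph{and} (F). Take $Z\ge W$ nondegenerate and minimal. Then $\dim(Z\cap U)$ is $\dim W$ minus the rank of the pairing on $W_1\times W_2$. An invariant $k$-subspace of $U$ lies in $Z\cap U$. For an invariant flag, the large composition factor of $y$ must occur in the middle section. So if $h$ fixes a point of $\Omega$, then $\dim(Z\cap U)\ge w$, and $h_0$ has an invariant $k$-subspace in $Z\cap U$. This gives (1) and (3).
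\end{proof}

Let $\dim W=w$. Call the cosets $\sigma G_W$ and $\tau G_W$ \emph{compatible} if $\sigma W=\tau W$ and $(W,\tau^{-1}\sigma|_W)$ is not avoidable. If they are not compatible, then by Lemma~\ref{avoid}(1) the restriction of $\tau^{-1}\sigma$ to its largest invariant subspace in $W$ is avoidable.

\begin{prop}\label{structure}
Let $S\subseteq G$ be intersecting with $|S|\ge q^{-wd}|G|$. There are a $w$-subspace $W$, with $(W,1)$ not avoidable, and a family $\mathcal C$ of pairwise compatible cosets of $G_W$, such that:
\begin{enumerate}
\item $S$ meets every member of $\mathcal C$, and has relative density at least $q^{-O(w^2)}$ in one of them;
\item $|S|\le|\mathcal C||G_W|$, with equality only if $S$ is the union of $\mathcal C$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: decomposition.} Suppose that $S'\subseteq S$ and $|S'|\ge q^{-10wd}|G|$. Choose $\sigma$ and $D$, with $t=\dim D\le d/100$, to maximize $|S'\cap\sigma G_D|q^{0.9dt}$. Comparison with $D=0$ and \eqref{index} give
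\[q^{-0.98td}|G|\ge|G_D|\ge|S'\cap\sigma G_D|\ge q^{-10wd-0.9td}|G|.\]
So $t\le125w$, and $S'\cap\sigma G_D$ is spread over $D$ by maximality. Removing such sets repeatedly gives a partition
\[S=S_0\sqcup A_1\sqcup\dots\sqcup A_m,\qquad |S_0|<q^{-10wd}|G|,\]
where $A_i\subseteq\sigma_iG_{D_i}$ is spread over $D_i$.

\emph{Step 2: finding $W$.} For an isometry $T$ from a subspace of $V$ into $V$, let $p(T)$ be the sum of the $|A_i|$ for which $\sigma_i|_{D_i}$ extends $T$. Choose $T$, with domain $W$, to maximize $p(T)q^{500w\dim W}$. We may assume that $\sigma_1|_{D_1}$ extends $T$.

At most $q^{250we}$ extensions $T'$ of $T$ have a domain of dimension $\dim W+e$ and a graph inside $D_1\times\sigma_1D_1$. Each has $p(T')\le q^{-500we}p(T)$. Summing over $e\ge1$ gives less than $p(T)$, so some $\sigma_j|_{D_j}$ extends $T$ but none of these $T'$. Then $W$ is the largest $\sigma_1^{-1}\sigma_j$-invariant subspace of $D_1\cap D_j$. By Lemma~\ref{mixing}, $(W,1)$ is not avoidable, so $\dim W\ge w$. On the other hand,
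\[|G_W|\ge p(T)\ge\tfrac12q^{-wd-500w\dim W}|G|.\]
With \eqref{index}, this gives $\dim W=w$, and shows that $S$ has relative density at least $q^{-O(w^2)}$ in $\sigma_1G_W$.

\emph{Step 3: the dense cosets.} Choose $\eta=q^{-O(w^2)}$ with $\eta\le\frac12q^{-w^2}$, no larger than this density. Let $\mathcal D$ be the family of cosets of $G_W$ in which $S$ has relative density at least $\eta$. The intersections of $S$ with these cosets are spread over $W$. By Lemmas~\ref{mixing} and \ref{avoid}(1), the members of $\mathcal D$ are pairwise compatible. For the same reason, each $D_i$ contains $W$, and $\sigma_iG_W$ is compatible with every member of $\mathcal D$.

In particular all the $A_i$ lie in $\sigma_1\Stab(W)$, which is a union of at most $q^{w^2}$ cosets of $G_W$. So $S_1=S\setminus\bigcup\mathcal D$ has fewer than $|G_W|$ elements. If $S_1$ is empty, take $\mathcal C=\mathcal D$. If some $\tau\in S_1$ has $\tau G_W$ compatible with all of $\mathcal D$, take $\mathcal C=\mathcal D\cup\{\tau G_W\}$; the inequality in (2) is then strict.

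In the remaining case $S_1\subseteq S_0$. Take $\tau\in S_1$ and $\sigma G_W\in\mathcal D$ not compatible with $\tau G_W$, and apply Lemma~\ref{mixing} to these two full cosets. Since $(\tau b)^{-1}\sigma a$ is conjugate to $\tau^{-1}\sigma ab^{-1}$, the set $\tau^{-1}\sigma G_W$ contains at least $\frac12q^{-6wd}|G_W|>|S_0|$ derangements. The corresponding elements of $\sigma G_W$ are not in $S$. Hence $|S|<|\mathcal D||G_W|$, and we take $\mathcal C=\mathcal D$.
\end{proof}

In cases (N), (P) and (Q), Lemma~\ref{avoid}(2) gives $W\in\Omega$. The union of $\mathcal C$ lies in one coset of the point stabilizer $\Stab(W)$. So \emph{$G$ satisfies the strict-EKR property in these three cases.}

It remains to treat $\Sp_d(q)$ with $q$ even. This group is the stabilizer $G_z$ of a nonsingular vector $z$ in $G=\Omega^+_{d+2}(q)$, acting on $z^\perp/\langle z\rangle$. The preimages in $z^\perp$ of the nondegenerate, or of the totally isotropic, $w$-subspaces lie in an orbit of type (N), or (Q), with parameter $w+1$. A maximum intersecting set $S\subseteq G_z$ is intersecting for this action of $G$, and $|S|\ge q^{-(w+1)(d+2)}|G|$. Apply Proposition~\ref{structure}, decreasing $c$ if necessary.

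Part (1) and \eqref{index} force $z\in W$, so the union of $\mathcal C$ lies in a coset of $\Stab(W)\cap G_z$. If $W\le z^\perp$, this subgroup is a point stabilizer of $\Sp_d(q)$, and we are done. Otherwise we are in case (N), and $z$ is not in the radical of $W$. Then $\Stab(W)\cap G_z$ is a proper subgroup of $\Stab(W)$, which has the same order as a point stabilizer of $\Sp_d(q)$. This contradicts the maximality of $|S|$. \qed

\section{Proof of Theorem~\ref{main}.}\label{sec:main}
We need two applications of the ratio bound. Putting the weight on elements with one long cycle, or one large irreducible factor, is the approach of \cite{E,ES}. Our ranges of parameters are different, so we give the proofs.

\begin{lemma}\label{two}
The following actions satisfy the EKR property.
\begin{enumerate}
\item $\Alt(m)$ on $k$-subsets, for $m$ large and $k\le m/100$.
\item $\GL_m(q)$ on $k$-subspaces, for $m=2k$ and all $q$.
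\end{enumerate}
\end{lemma}
\begin{proof}
We use $q$-integers and Gaussian coefficients, with $q=1$ in (1). The degree of the action is $n=\qb mk$. Let $\chi_\lambda$ be the character of $\Sym(m)$, or the unipotent character of $\GL_m(q)$, labelled by $\lambda$, with $\chi_{(m)}=1$. Write $f(a,b)$ for the degree when $\lambda=(m-a-b,a,1^b)$. The hook formula \cite{Mac} gives $f(a,0)=\qb ma-\qb m{a-1}$ and
\begin{equation}\label{hook}
\frac{f(a,b)}{f(a,0)}=q^{b(b+3)/2}\qb{m-a}{b}\frac{[a]}{[a+b]}\,\frac{[m-2a-b+1]}{[m-2a+1]}.
\end{equation}
For $0\le j<k$, put $c_j=f(j+1,0)/(n-1)$; these numbers add up to $1$. We apply Lemma~\ref{ratio} to $\nu=\sum_jc_j\nu_j$, for measures $\nu_j$ defined below. In terms of symmetric functions, the Murnaghan--Nakayama rule says that $p_{m-j}h_j$ is the sum of
\begin{equation}\label{MN}
s_{(m)},\qquad(-1)^{b+1}s_{(m-j-1-b,\,j+1,\,1^b)},\qquad(-1)^bs_{(j,\,a,\,1^b)},
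\end{equation}
over all partitions of $m$ of these shapes.

(1) Take a uniform element of $\Sym(j)$. On the other $m-j$ points add one cycle, or two cycles of nearly equal length, so that the result is even. Let $\nu_j$ be the law of a random $\Sym(m)$-conjugate. It is supported on derangements and has density at most $m^2$ with respect to the uniform measure. So $|\E_\nu\chi|\le m$ for all irreducible $\chi$.

Every irreducible character of $\Alt(m)$ occurs in some $\chi_\lambda$ with $\lambda_1\ge\lambda_1'$. If $\lambda_1\le2m/3$, then $\chi_\lambda(1)\ge1.4^m$ by \cite{Mi}, and this exceeds $2mn$. Otherwise $\chi_\lambda$ remains irreducible, and depends only on the cycles of length less than $m/3$. Hence $\E_{\nu_j}\chi_\lambda$ is the coefficient of $s_\lambda$ in \eqref{MN}. A negative value of $\E_\nu\chi_\lambda$ is thus $-f(a,0)/(n-1)$, where $\lambda=(m-a-b,a,1^b)$ and $b$ is even. For $2\le b<m/3$, the ratio \eqref{hook} is at least $\binom{m-a}2/(3m)\ge1$, as required.

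(2) For $k=1$ a Singer cycle induces a regular group, so let $k\ge2$. Put $r=m-j\ge3$ and $T=\F_{q^r}^*\le\GL_r(q)$. Choose $t\in T$ by first choosing its norm to $\F_q$ uniformly, and then choosing uniformly among the elements of degree $r$ with that norm. Let $\nu_j$ be the law of a random conjugate of $t\oplus x$, with $x$ uniform in $\GL_j(q)$. These elements are derangements. The centralizer of their semisimple part lies in $L=T\times\GL_j(q)$, so the character formula for Lusztig restriction \cite[Chapter~12]{DM} gives
\[\E_{\nu_j}\chi=\sum_{\theta\in\operatorname{Irr}(T)}\E[\theta(t)]\,\langle\chi,R_L(\theta\otimes1)\rangle .\]

Only $\theta=1$ contributes to $\chi_\lambda$, and its contribution is given by \eqref{MN}. Each $\lambda$ receives at most one negative term. For the second shape in \eqref{MN} with $b\ge2$, each of the last two factors in \eqref{hook} is at least $q^{-b-1}$, and the Gaussian coefficient is at least $q^b$. So the ratio is at least $q^{b(b+1)/2-2}\ge1$. For the third shape $\lambda_1<k$. The degree $\chi_\lambda(1)$ is a polynomial in $q$ with nonnegative integer coefficients, so
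\[\chi_\lambda(1)\ge q^{(m^2-\sum\lambda_i^2)/2}\ge q^{k^2+k}\ge n.\]
This settles the unipotent characters.

Now let $\theta\ne1$ have $e$ Galois conjugates, so that $e\mid r$. If $e=1$, then $\theta$ factors through the norm and $\E[\theta(t)]=0$. Let $e\ge2$. Each constituent $\chi$ of $R_L(\theta\otimes1)$ has multiplicity $\pm1$, determines $j$ and the Galois orbit of $\theta$, and satisfies
\[\chi(1)\ge\qb mj\prod_{i\le r,\ e\nmid i}(q^i-1).\]
As $(n-1)c_j\le\qb mj\,q[r-1]$, it suffices to check that
\[e\,|\E[\theta(t)]|\,\frac q{q-1}\le\prod_{i\le r-2,\ e\nmid i}(q^i-1).\]
For $r\ge5$ the right side is at least $2e$. For $r=3$ and $r=4$, the proportion $p$ of elements of $T$ of smaller degree is $1/[3]$ and $1/(q^2+1)$ respectively. We have $|\E[\theta(t)]|\le2p$ in general, and $|\E[\theta(t)]|\le p/(1-p)$ when $q=2$. These bounds give the inequality.
\end{proof}

\begin{lemma}\label{linear}
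If $w^2\le cd$, then the actions \emph{(L)} and \emph{(F)} satisfy the EKR property.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{structure} to a maximum intersecting set $S$. By Lemma~\ref{avoid}(3), $W=W_1\oplus W_2$ is totally singular. Let $a$ and $b$ be the dimensions of $W_1$ and $W_2$. Then $|G_W|=q^{ab}M$, where $M=q^{w(d-w)}|\SL_{d-w}(q)|$.

After a translation, $\mathcal C$ is a subset of $\Stab(W)/G_W=\GL_a(q)\times\GL_b(q)$. Its preimage $\widetilde{\mathcal C}$ in the corresponding parabolic subgroup of $\GL_w(q)$ has size $q^{ab}|\mathcal C|$, so $|S|\le|\widetilde{\mathcal C}|M$. In case (L), this is at most $|\GL_k(q)|M$, the order of a point stabilizer. In case (F), Lemma~\ref{avoid}(3) shows that $\widetilde{\mathcal C}$ is intersecting on $k$-subspaces. By Lemma~\ref{two}(2), $|S|\le q^{k^2}|\GL_k(q)|^2M$, which is again the order of a point stabilizer.
\end{proof}

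Now let $G$ be as in Theorem~\ref{main}, with $C$ large. If a transitive subgroup satisfies the EKR property, then so does $G$, as we may intersect $S$ with each coset. In particular this applies when $G$ has a regular subgroup. By the O'Nan--Scott theorem, we may therefore assume that $G\le G_1\wr\Sym(r)$ in product action, where $r\ge1$. Here $G_1$ is almost simple and primitive of degree $n_1$, with socle $T$, and $T^r\le G$.

An intersecting set in $T^r$ projects to an intersecting set in each factor. So it suffices to prove the EKR property for $T$. From $|G|\le|G_1|^rr!$ and $n=n_1^r$ we get
\begin{equation}\label{large}
\log|G_1|\ge(C-2)(\log n_1)^{4/3}.
\end{equation}
Thus $|G_1|>n_1^9$. By Liebeck's theorem \cite{L}, either $T$ is alternating and acts on subsets or partitions, or $T$ is classical and has a subspace action.

Let $T=\Alt(m)$. An action on partitions has $n_1\ge2^{m/2-1}$, which contradicts \eqref{large}. An action on $k$-subsets with $k\le m/2$ has $n_1\ge\max(m,2^k)$. Then \eqref{large} makes $m$ large and $k\le m/100$, and Lemma~\ref{two}(1) applies.

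Let $T$ be classical of dimension $d$ over $\F_q$. Since $|G_1|\le q^{2d^2}$ and $n_1$ is at least a fixed positive power of $q^d$, \eqref{large} makes $d$ large. The actions of $\Sp_d(2^f)$ on quadratic forms are $2$-transitive, and are covered by \cite{MST}. After passing to orthogonal complements or duals, the other subspace actions \cite[\S4.1]{KL} are (N), (P), (L), (F), and the symplectic actions in Theorem~\ref{classical}. They have $n_1\ge q^{c_1wd}$ for an absolute constant $c_1>0$. So \eqref{large} gives
\[2d^2\log q\ge(C-2)(c_1wd\log q)^{4/3},\]
and hence $w^2\le cd$ if $C$ is large enough. Now \S\ref{sec:classical} and Lemma~\ref{linear} complete the proof. \qed

\section{Proof of Theorem~\ref{example}.}\label{sec:example}
Let $G=\Sp_d(q)$ and $D=D_0\perp R$, where $D_0$ is nondegenerate of dimension $2s$ and $R$ is totally isotropic of dimension $w/2$. We claim that every $g\in G_D$ fixes a nondegenerate $w$-subspace.

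The generalized $1$-eigenspace of $g$ on $D_0^\perp$ contains $R$. It is an orthogonal sum of nondegenerate invariant subspaces, each consisting of one or two Jordan blocks. Call such a summand \emph{short} if its dimension is at most $2s$. There are at most $d/(2s)$ other summands, so the fixed space of $g$ on their sum has dimension at most $d/s\le s$. Hence $R$ meets the sum of the short summands in dimension at least $w/2-s$. As $R$ is totally isotropic, that sum has dimension at least $w-2s$.

Adding short summands one at a time, we reach a nondegenerate invariant subspace whose dimension lies between $w-2s$ and $w$. A nondegenerate subspace of $D_0$ supplies the remaining even number of dimensions. This proves the claim.

So $G_D$ is intersecting, and it has index at most $q^{d(w/2+2s)}$. The degree of the action satisfies $q^{w(d-w)}\le n\le4q^{w(d-w)}$, which gives the stated bound. The action is primitive because $w<d/2$; see \cite{KL}. \qed

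\smallskip
For Corollary~\ref{sharp}, take $q=3$, $d=s^2$ and $w=\lambda s$, where $\lambda\ge6$ is a fixed even integer with $2/\lambda<\varepsilon$. As $s\to\infty$, we have $\log_3n\sim\lambda s^3$ and $\log_3|G|\sim s^4/2$, while $\log_3\rho(G)\ge(\lambda/2-2-o(1))s^3$. \qed

\section{Proof of Lemma~\ref{mixing}.}\label{sec:mixing}
We compare $\tau^{-1}\sigma$ with a uniform element of $gG_W$, one character at a time. Throughout, $D$, $D_1$ and $D_2$ have dimension at most $125w$. In any unitary representation, $P_D$ denotes the projection onto the vectors fixed by $G_D$.

\subsection{Pointwise stabilizers.}
\begin{lemma}\label{quasi}
Every nontrivial irreducible representation of $G_D$ has degree at least $q^{d/3}$.
\end{lemma}
\begin{proof}
Choose a nondegenerate $Z\ge D$ of dimension at most $2\dim D$. The group $G_Z$ is a quasisimple classical group of dimension at least $0.9d$, and it satisfies the bound by \cite{LS}. So it suffices to show that its normal closure $K$ in $G_D$ is $G_D$.

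Let $(e_i)$ be a basis of $Z$ modulo $D$. Suppose that $a\in G_D$ and that the $e_i-ae_i$ are independent modulo $D$. By Witt's lemma there is $b\in G_D$ such that the $be_i$ are orthogonal to all the $e_j-ae_j$ and are independent modulo $Z+aZ$. The map fixing $bZ$ and sending each $e_i$ to $ae_i$ is an isometry, so it extends to an element of $G_{bZ}\le K$. Hence $a\in K$.

For a general $a\in G_D$, choose $b\in G_D$ with the $be_i$ independent modulo $Z+aZ$. The previous paragraph applies to both $b$ and $b^{-1}a$.
\end{proof}

\begin{lemma}\label{proj}
Let $\chi$ be small, let $g\in G$, and let $W$ be the largest $g$-invariant subspace of $D_1\cap D_2$. Then
\[|\tr(\Phi_\chi(g)P_{D_1}P_{D_2})-\tr(\Phi_\chi(g)P_W)|\le q^{O(w^2)-d/6}.\]
\end{lemma}
\begin{proof}
We use the trace method, as in \cite{Go}. Put $D=D_1\cap D_2$. In the regular representation of $G_D$, \eqref{index} gives
\[\|P_{D_1}P_{D_2}\|^2=\frac{|G:G_{D_1}|\,|G:G_{D_2}|}{|G:G_D|\,|G:G_{D_1+D_2}|}\le q^{O(w^2)}.\]
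Each nontrivial irreducible representation occurs there at least $q^{d/3}$ times. So in every unitary representation, $P_{D_1}P_{D_2}-P_D$ has operator norm at most $q^{O(w^2)-d/6}$. In $\Phi_\chi$ its rank is at most $q^{O(w^2)}$, by \eqref{few}. We may therefore replace $P_{D_1}P_{D_2}$ by $P_D$ in the trace.

Next, $\tr(\Phi_\chi(g)P_D)=\tr(\Phi_\chi(g)P_{g^{-1}D}P_D)$, so we may replace $D$ by $D\cap g^{-1}D$. After $O(w)$ such steps we reach $W$.
\end{proof}

\subsection{Spread sets.}
Let $R$ be the permutation representation of $G$ on $V^J$, with $J$ as in \eqref{contained}.

\begin{lemma}\label{marginal}
If $A\subseteq\sigma_0G_D$ is spread over $D$, then $\|R(A)-R(\sigma_0G_D)\|^2\le q^{-d/5}$.
\end{lemma}
\begin{proof}
Give $V\oplus V$ the difference of the two forms. Let $\Gamma_0$ be the graph of $\sigma_0|_D$, and put $V'=\Gamma_0^\perp/\Gamma_0$. The graph of each $\sigma\in\sigma_0G_D$ gives a maximal totally singular subspace $\Gamma_\sigma$ of $V'$; we call such subspaces \emph{generators}. For a measure $\nu$ on generators, let $\nu^{(J)}\in\ell^2(V'^J)$ assign to each tuple the mass of the generators containing it.

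Let $\mu_A$ be the law of $\Gamma_\sigma$ for uniform $\sigma\in A$. The quantity to be bounded is
\[q^{J\dim D}\,\|\mu_A^{(J)}-\mu_{\sigma_0G_D}^{(J)}\|^2.\]
The full coset is itself spread. So it suffices to show that $\mu_A^{(J)}$ lies within $O(q^{-d/8})$ of a vector that does not depend on $A$.

\emph{Charts.} Let $L$ be a generator in the family that contains the complements of the $\Gamma_\sigma$. The generators complementary to $L$ are the graphs of the members of an additive group $M$ of matrices. In the symplectic, unitary and orthogonal cases, $M$ consists of the symmetric, skew-Hermitian and alternating matrices respectively. It is the image of all square matrices under $Z\mapsto Z\pm Z^*$. In the linear case $M$ is a full matrix space, and we use the identity map instead. Define the rank of a character $Y$ of $M$ to be the rank of its pullback.

Let $\nu_L$ be the restriction of $\mu_A$ to this chart, let $u_L$ be the uniform probability measure on the chart, and put $\hat\nu_L(Y)=\sum_X\nu_L(X)Y(X)$. For a subspace $B$ of the domain of the matrices, let $M_B$ be the subgroup of $M$ vanishing on $B$. (In the linear case $B$ is graded, and we use both $X$ and its transpose.) Parseval's identity gives
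\begin{equation}\label{chart}
\|\nu_L^{(J)}-\nu_L(M)u_L^{(J)}\|^2=\sum_{Y\ne1}\lambda_Y|\hat\nu_L(Y)|^2,\qquad
\lambda_Y=\sum_{v:\ Y|_{M_{\langle v\rangle}}=1}\frac{|M_{\langle v\rangle}|}{|M|},
\end{equation}
where $v$ runs over $J$-tuples in the domain.

The tuples whose span has a given dimension contribute $q^{O(w^2)}$ in total to the sum defining $\lambda_1$. If $Y$ has rank $i$ and is trivial on $M_B$, then its matrix vanishes on $B^\perp\times B^\perp$. So $B$ meets the row space or the column space of $Y$ in dimension at least $i/2$. This holds for a proportion at most $q^{O(w^2)-id/2}$ of the subspaces of each dimension up to $2J$. Hence
\[\lambda_Y\le q^{O(w^2)-id/2},\qquad\text{and}\qquad\lambda_Y=0\ \text{ if }i>2J.\]

\emph{Fourier weights.} Put $a=|A|/|M|$, so that $a\ge q^{-131wd}$. Let $f(Z)$ be $1$ if the image of $Z$ in $M$ represents an element of $A$, and $0$ otherwise. Then $\E f\le a$.

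A restriction of order $i$ can be refined by prescribing both $Z$ and $Z^*$ on one subspace $B$ of dimension at most $i$. The image of $Z$ is then uniform on a coset of $M_B$. In the linear case the restriction is already such a coset. The elements of $A$ in this coset lie in one coset of some $G_{D'}$ with $\dim(D'/D)=\dim B$, and $|M:M_B|\le q^{d\dim B}$. Since $A$ is spread, $f$ has mean at most $q^{0.1di}a$ on every restriction of order $i\le2J$.

Apply Theorem~\ref{level} with $2620w\le\ell<5240w$. It gives
\[\sum_{\operatorname{rank}Y=i}|\hat\nu_L(Y)|^2\le q^{460i^2\ell+0.1di}a^{-2/\ell}\le q^{iO(w^2)+0.1di+0.1d}.\]
Summing over $1\le i\le2J$ shows that \eqref{chart} is at most $q^{-d/4}$.

\emph{Averaging over charts.} Each $\Gamma_\sigma$ is complementary to the same proportion $\kappa\ge1/4$ of the possible $L$. So $\mu_A=\kappa^{-1}\E_L\nu_L$, and $\mu_A^{(J)}$ is within $4q^{-d/8}$ of a convex combination of the vectors $u_L^{(J)}$.

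These vectors are close to one another. Indeed, $u_L^{(J)}(v)$ is zero unless $\langle v\rangle$ is totally singular and meets $L$ trivially, in which case it depends only on the (graded) dimension of $\langle v\rangle$. A proportion at most $q^{O(w)-d}$ of the totally singular subspaces of each such dimension meet $L$ nontrivially. Also $\|u_L^{(J)}\|^2=\lambda_1\le q^{O(w^2)}$. Thus $\|u_L^{(J)}-u_{L'}^{(J)}\|^2\le q^{O(w^2)-d}$, and the lemma follows.
\end{proof}

A small character need not occur in $R$, so one more step is required.

\begin{lemma}\label{smallchar}
If $A\subseteq\sigma_0G_D$ is spread over $D$ and $\chi$ is small, then
\[\|\Phi_\chi(A)-\Phi_\chi(\sigma_0)P_D\|\le q^{-d/25}.\]
\end{lemma}
\begin{proof}
Let $N$ be this difference, and put $u(\sigma)=\langle\Phi_\chi(\sigma),N\rangle$. Since $NP_D=0$, the function $u$ has mean $\|N\|^2$ on $A$ and mean $0$ on $\sigma_0G_D$. By Schur orthogonality for $G_D$, Lemma~\ref{quasi} and \eqref{few},
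\[\E_{\sigma_0G_D}|u|^2\le q^{O(w^2)-d/3}\|N\|^2.\]
Now $|u|^2=\langle\Phi_\chi\otimes\overline{\Phi_\chi},N\otimes\overline N\rangle$, and $\Phi_\chi\otimes\overline{\Phi_\chi}$ is a subrepresentation of $R$. So Lemma~\ref{marginal} gives
\[\|N\|^4\le\E_A|u|^2\le\bigl(q^{O(w^2)-d/3}+q^{-d/10}\bigr)\|N\|^2.\qedhere\]
\end{proof}

\subsection{Character values at tame elements.}
The centralizer bound is too weak for our purpose. We improve it by spanning the commutant of $R$ with stabilizer operators, an idea that appears for Clifford groups in \cite{GNW}.

\begin{lemma}\label{values}
If $\chi$ is small and $h$ is tame, then $|\chi(h)|\le q^{O(w^2)}$.
\end{lemma}
\begin{proof}
By \eqref{contained}, $|\chi(h)|^2=\tr(R(h)E)$ for an orthogonal projection $E$ that commutes with $G$. Put $X=V^J$, and identify an operator on $\mathbb C[X]$ with its kernel, a function on $X^2$.

\emph{Basic operators.} Call an operator \emph{basic} if its kernel is a nonzero multiple of $1_Y\,e^{2\pi i\varphi/p}$. Here $p$ is the characteristic, $Y$ is a subgroup of $X^2$, and $\varphi$ is an $\F_p$-valued quadratic form. By Witt's lemma, the orbit of a tuple in $X^2$ is determined by its linear relations and the values of the form on it. M\"obius inversion and Fourier inversion therefore show that the commutant of $R$ is spanned by basic operators with $Y$ and $\varphi$ invariant under $G$.

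Use the form to identify $V$ with its character group. Translations and multiplications by characters, acting on kernels, are then indexed by $\mathcal P\oplus\mathcal P$, where $\mathcal P=V^{2J}$. The two summands act on operators from the two sides. For a basic $T$, those that fix $T$ up to a scalar form a subgroup $L_T$ of order $|X|^2$. The projection onto $\mathbb CT$ is their average, once suitable phases are inserted. Taking the trace of a product of two such projections gives
\begin{equation}\label{overlap}
|\langle T,T'\rangle|^2\le\|T\|^2\|T'\|^2\,|L_T\cap L_{T'}|/|X|^2.
\end{equation}
Taking partial traces shows that $T$ can be normalized to be a partial isometry, with
\[\|T\|^2=\operatorname{rank}T=|X|/|L_T\cap(\mathcal P\oplus0)|=|X|/|L_T\cap(0\oplus\mathcal P)|.\]

If $T$ is invariant, then $L_T$ is an $\F_pG$-submodule of $V^{4J}$. Every such submodule is a direct sum of irreducible modules of order $q^d$. So $\operatorname{rank}T=|X|q^{-i(T)d}$ for an integer $i(T)=O(w)$. The module $L_T$ determines $T$ up to a scalar, as it has no nontrivial invariant character. Choose one normalized invariant $T$ for each module that occurs. There are $q^{O(w^2)}$ of them, and we can write $E=\sum_Tc_TT$.

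\emph{The coefficients.} Fix $T'$, and define $\delta=\delta(T)$ by $|L_T:L_T\cap L_{T'}|=q^{\delta d}$. At most $q^{Kw\delta}$ operators $T$ have a given $\delta\ge1$, where $K$ is an absolute constant. We have $\delta\ge i(T')-i(T)$, and \eqref{overlap} gives
\[|\langle T,T'\rangle|/\|T'\|^2\le q^{(i(T')-i(T)-\delta)d/2}.\]
This bound is $1$ when $\delta=i(T')-i(T)$, and at most $q^{-d/2}$ otherwise.

Put $\Lambda=4q^{Kw}$, and choose $T'$ to maximize $\beta=|c_{T'}|\Lambda^{-i(T')}$. Since $|\langle E,T'\rangle|\le\|T'\|^2$, pairing the expansion of $E$ with $T'$ gives
\[\beta\le1+\beta\Bigl(\sum_{\delta\ge1}q^{Kw\delta}\Lambda^{-\delta}+q^{O(w^2)-d/2}\Bigr)\le1+\beta/2.\]
Thus $\beta\le2$, and $|c_T|\le q^{O(w^2)}$ for every $T$.

\emph{The traces.} The operator $R(h)$ is basic. With a suitable sign convention on the second copy of $\mathcal P$, its subgroup is $\{(z,hz):z\in\mathcal P\}$. By semisimplicity, there is a $G$-endomorphism $\theta$ of $\mathcal P$ with $(z,\theta z)\in L_T$ for every $z$ in the first projection of $L_T$. If $(z,hz)\in L_T$, then $(0,(h-\theta)z)\in L_T$. So there are at most $q^{i(T)d}|\ker(h-\theta)|$ such $z$.

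The map $\theta$ acts by a matrix of size $2J$ on the multiplicity space (one on each graded part in the linear case). Triangularize it over $\overline{\F}_q$. As $h$ is tame, we get $\dim\ker(h-\theta)=O(w^2)$. Now \eqref{overlap} gives $|\langle T,R(h)\rangle|\le q^{O(w^2)}$. Summing over $T$ proves the lemma.
\end{proof}

\subsection{Conclusion.}
For a random element $\gamma$ of $G$, column orthogonality gives
\[F(\gamma):=|C_G(h)|\,\mathbb P(\gamma\in h^G)=\sum_\chi\E[\chi(\gamma)]\,\overline{\chi(h)}.\]
Let $\gamma_1=\tau^{-1}\sigma$, with $(\sigma,\tau)$ uniform in $A_1\times A_2$, and let $\gamma_0$ be uniform in $gG_W$. Then
\[F(\gamma_0)=|\{a\in G:a^{-1}ha\in gG_W\}|/|G_W|\ge1,\]
because $gW=W$, so that every $a\in G_W$ is counted.

If $\chi$ is small, then Lemmas~\ref{smallchar} and \ref{proj}, with \eqref{few}, give
\[|\E[\chi(\gamma_1)]-\E[\chi(\gamma_0)]|\le q^{O(w^2)-d/25}.\]
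There are $q^{O(w^2)}$ small characters. By Lemma~\ref{values}, their total contribution to $|F(\gamma_1)-F(\gamma_0)|$ is less than $1/4$.

If $\chi$ is not small, then $\chi(1)>|G:G_W|$, so $\E[\chi(\gamma_0)]=0$. By \eqref{parseval}, the Cauchy--Schwarz inequality and the bound $|\chi(h)|^2\le|C_G(h)|$, these characters contribute at most
\[|C_G(h)|^{1/2}\,q^{-200wd}\,\frac{|G|}{\sqrt{|A_1||A_2|}}\le q^{-67wd}\]
to $|F(\gamma_1)|$. Hence $F(\gamma_1)\ge1/2$. Since $|C_G(h)|\le q^{6wd}$, Lemma~\ref{mixing} follows. \qed

\section{Further Work.}
Theorems~\ref{classical} and \ref{example} locate the threshold for nondegenerate subspaces only up to a constant factor, and we have no matching upper bound on the density beyond it. We expect pointwise stabilizers to govern that range.

\begin{conj}
Fix an odd $q$, and let $G=\Sp_d(q)$ act on the $n$ nondegenerate $w$-subspaces, where $w=o(d)$. Let $t$ be the least dimension of a subspace $D$ such that $G_D$ contains no derangement. Then $\rho(G)=n^{1-t/w+o(1)}$ as $d\to\infty$.
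\end{conj}

\end{document}
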